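\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\sm}{\setminus}
\newcommand{\vare}{\varepsilon}
\newcommand{\ti}{^{\mathsf{ti}}}
\newcommand{\Hent}{\boldsymbol{H}^{\mathsf{ent}}_{\!N}}
\newcommand{\Hmod}{\boldsymbol{H}^{\mathsf{mod}}_{\!N}}
\newcommand{\clH}{\mathsf{cl}(\Hent)}
\newcommand{\ri}[1]{\mathsf{ri}(#1)}
\newcommand{\K}[1]{\boldsymbol{K}_{\!#1}}
\newcommand{\En}{\mathsf{H}}
\newcommand{\MI}{\mathsf{I}}
\newcommand{\Ex}{\mathsf{E}\,}
\newcommand{\ing}{\square_{ij}\,}
\newcommand{\Iij}{\mathbb{I}_{ij}}
\newcommand{\Ist}{\mathbb{I}^*}

\begin{document}
\title{Entropy region and exponential races}
\author{Claude}
\date{Autonomous unpublished manuscript}

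\begin{abstract}
  Mat\'u\v{s} and Csirmaz proved that the cone of almost entropic polymatroids
  splits into its tight and modular parts, and that the relative interior points
  of the tight part are entropic. Both assertions are derived here from one
  construction: a variable is resampled by a race of exponential clocks, and the
  clocks are then fixed. The only estimate needed follows from the inequalities
  of Jensen and Gibbs. No convolution theorem, typical sequences or groups are
  involved. The Four-atom conjecture is disproved anew, without numerical
  computation, by adding a fifth atom.
\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

Let $N$ be a nonempty finite set and $\xi=(\xi_i)_{i\in N}$ a random vector with
finitely many values. Its \emph{entropy function} is $h(J)=\En(\xi_J)$,
$J\subseteq N$, where $\xi_J=(\xi_i)_{i\in J}$. These functions are called
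\emph{entropic} and make up the \emph{entropy region} $\Hent$. Those in the
closure $\clH$ are \emph{almost entropic}. The \emph{tight part} of $h$,
\[
   h\ti(J)=h(J)-\sum\nolimits_{i\in J}\,[h(N)-h(N\sm i)]\,,\qquad J\subseteq N\,,
\]
is what remains when each variable loses the information it does not share with
the others. The main result of Mat\'u\v{s} and Csirmaz
\cite[Theorems 1 and 2, Corollary~2]{MC} asserts that $h\ti$ is almost entropic
whenever $h$ is, and that
\begin{equation}\label{E:main}
   \ri{\clH\ti}\oplus\Hmod\;\subseteq\;\Hent\;\subseteq\;\clH\;=\;\clH\ti\oplus\Hmod\,.
\end{equation}
Here, $\clH\ti=\{h\ti\colon h\in\clH\}$, the cone $\Hmod$ consists of the
nonnegative additive (\emph{modular}) set functions, and $\mathsf{ri}$ stands for
the relative interior. This note gives a short proof that assumes only the basic
properties of entropy.

Section~\ref{S:prelim} collects two standard facts, with proofs.
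Section~\ref{S:tight} contains the main step. The variable $\xi_i$ is written as
a function of the other variables and of a noise independent of them.
Conditioning on the noise makes the entropy function exactly tight at~$i$,
preserves the tightness achieved earlier, and changes all entropies by the right
amounts up to a logarithmic error. This gives the decomposition
in~\eqref{E:main}, see Theorem~\ref{T:tight} and Corollary~\ref{C:dec}. As the
tightness is exact, the first inclusion follows in Section~\ref{S:ri} without a
further construction. Section~\ref{S:score} turns to the principal application in
\cite{MC}, the failure of the Four-atom conjecture. A perturbation by one atom
replaces the forty-atom distribution found there by computer, see
Theorem~\ref{T:4atom}. The results of \cite{MC} on selfadhesivity and on the
three-dimensional cross-section are not revisited.

The original proof of \eqref{E:main} has two stages. In the first one, the ground
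set is doubled, the convolution theorem \cite[Theorem~2]{M.twocon} is invoked,
and the outcome is contracted. In the second one, entropy functions are
approximated by means of finite groups \cite{ChY,M.twocon} and new variables are
built from cosets, to get a dense set of tight entropic points. The first stage
is dual to Chan's theorem on balanced inequalities \cite{Chan}, whose proof
combines quasi-uniform approximation with random coding. Kaced \cite{Kaced} gave
an elementary argument for the Shannon-type inequalities and left open the
possibility of a direct one in general. Tightening at one element is also a form
of the Ahlswede--K\"orner lemma, see \cite[Lemma~5]{MMRV} and the exposition
\cite{Cs.expl}; its proof is still described as quite involved in
\cite{Cs.stab}. One may also condition on a random hash, relying on the
Slepian--Wolf theorem or on the leftover hash lemma (cf.\ \cite{CsCs}). That
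route passes through typical sequences and gives functional dependence only
approximately, so the second stage remains to be done.

The tool used below comes from channel simulation. Lemma~\ref{L:race} is a
variant of the strong functional representation lemma of Li and El Gamal
\cite{LEG}, which has its roots in \cite{HJMR,BG}; see \cite{Li,CST} for recent
work. The race of exponential variables is their construction
\cite[Remark~1]{LEG}. They estimate the rank of the winner in a Poisson process
and encode the rank by a power law. Here a power of the winning clock itself is
used, which shortens the estimate to a few lines. The contributions of this note
are that shortcut, the observation that the lemma does the work of both stages,
and the five-atom argument.

\section{Preliminaries}\label{S:prelim}

The material of this section is known, see \cite{ZhY}, \cite[Lemmas 2--4]{M.twocon}
or \cite[Section~3]{Cs.expl}. Logarithms are natural, $\MI$ denotes mutual
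information and $\mathsf{E}$ expectation. An \emph{atom} of a random vector is a
value of positive probability. Braces around singletons are dropped, and $ij$
means $\{i,j\}$.

\subsection{}
Let $V$ be the space of real functions on the subsets of $N$ that vanish
at~$\emptyset$. For $\emptyset\neq A\subseteq N$ let $u_A(J)$ be $1$ if $J$ meets
$A$, and $0$ otherwise. If $f=\sum_A c_Au_A$ then
\[
   f(N)-f(N\sm B)=\sum\nolimits_{\emptyset\neq A\subseteq B}\,c_A\,,\qquad B\subseteq N\,.
\]
These equations determine the coefficients recursively. Hence, the $2^{|N|}-1$
functions $u_A$ form a basis of $V$, and the coordinate of $f$ at $u_i$ is
\[
   \mu_i(f)=f(N)-f(N\sm i)\,.
\]
The function $f$ is \emph{tight at $i$} if $\mu_i(f)=0$, and \emph{tight} if this
holds for all $i\in N$. The tight functions form the subspace $V\ti$ spanned by
the $u_A$ with $|A|\geq2$, while the remaining basis vectors $u_i$ generate the
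cone $\Hmod$. The linear map
\[
   T_if=f-\mu_i(f)\,u_i
\]
erases one coordinate, and $f\mapsto f\ti$ is the composition of all $T_i$.

For the entropy function $h$ of $\xi$ one has
$\mu_i(h)=\En(\xi_i|\xi_{N\sm i})\geq0$. Thus, $h$ is tight at $i$ if and only
if no two atoms of $\xi$ differ just in the $i$-th coordinate.

\subsection{}
The entropy region becomes closed under scaling once a small multiple of $u_N$
may be added.

\begin{lemma}\label{L:cone}
  The region $\Hent$ is closed under sums and contains all $\alpha u_A$ with
  $\alpha\geq0$. If $f$ is a nonnegative combination of entropy functions and
  $\vare>0$ then $f+\vare u_N$ is entropic.
\end{lemma}

\begin{proof}
Entropy functions add up when independent vectors are paired coordinatewise. To
get $\alpha u_A$, put the same variable of entropy $\alpha$ at all coordinates in
$A$ and constants elsewhere. It now suffices to consider $f=\lambda h$ with $h$
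entropic and $\lambda\geq0$. For an integer $m>\lambda$ take a vector with the
entropy function $mh$, and toss an independent coin. With probability $\lambda/m$
keep the vector, otherwise replace all its coordinates by a new symbol. The
result has the entropy function $\lambda h+\delta u_N$ where $\delta$ is the
entropy of the coin. For large $m$ one has $\delta\leq\vare$, and
$(\vare-\delta)u_N$ can be added.
\end{proof}

For $S\subseteq N$ let $\K{S}$ be the closed convex cone generated by the entropy
functions that are tight at every element of $S$. By Lemma~\ref{L:cone},
\[
   \K{N}\subseteq\K{\emptyset}=\clH\,.
\]

\section{Tight parts and the decomposition}\label{S:tight}

This section shows that tight parts can be approximated from within $V\ti$.

\begin{theorem}\label{T:tight}
  For every almost entropic $h$ the function $h\ti$ belongs to $\K{N}$, and is
  therefore almost entropic.
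\end{theorem}

All the probability needed is in the following lemma.

\begin{lemma}\label{L:race}
  Let $X,Y$ take finitely many values and $a=\En(X|Y)$. The pair $(X,Y)$ can be
  realized together with a real random vector $Z$ so that $Z$ is independent
  of~$Y$, $X$ is a function of $(Y,Z)$, and
  \[
     \MI(X;Z)\geq a-1-\ln(1+a)\,.
  \]
\end{lemma}

\begin{proof}
Let $x$ and $y$ run over the atoms of $X$ and $Y$, and let $p(x)$ and $p(x|y)$ be
the marginal and conditional probabilities. Take independent variables $Z_x$ with
the density $e^{-z}$, $z>0$, such that $Z=(Z_x)$ is independent of $Y$. Define
$X$ anew as the almost surely unique $x$ that minimizes $Z_x/p(x|Y)$, a zero
denominator giving $+\infty$. If $q=p(x|y)>0$ then
\[
   \Pr(X=x,\;Z_x\in dz\mid Y=y)
     =e^{-z}\prod\nolimits_{x'\neq x}e^{-z\,p(x'|y)/q}\;dz=e^{-z/q}\,dz\,.
\]
The total mass is $q$, so $(X,Y)$ has the prescribed distribution. Moreover, given
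$X=x$ and $Y=y$, the winning clock $Z_X$ is exponential with the mean $q$. By
Jensen's inequality,
\begin{equation}\label{E:winner}
   \Ex\ln Z_X\leq\Ex\ln p(X|Y)=-a\,.
\end{equation}

The winning clock is thus small, which helps to guess $X$ from $Z$. Put
$s=a/(1+a)$, $w_x=p(x)Z_x^{-s}$ and $W=\sum_x w_x$. Since $\Gamma\leq1$ on
$[1,2]$,
\[
   \Ex W=\Gamma(1-s)=\Gamma(2-s)/(1-s)\leq 1+a\,.
\]
Compare the conditional distribution of $X$ given $Z$ with the distribution
$(w_x/W)$ by Gibbs' inequality. Using \eqref{E:winner} and
$\Ex\ln W\leq\ln\Ex W$,
\[
   \En(X|Z)\leq\Ex\ln\frac{W}{w_X}=\En(X)+s\,\Ex\ln Z_X+\Ex\ln W
           \leq\En(X)-sa+\ln(1+a)\,.
\]
Finally, $sa=a-s\geq a-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:tight}]
As $h\ti$ arises from $h\in\K{\emptyset}$ by applying the maps $T_i$ one after
another, it suffices to show that
\begin{equation}\label{E:step}
   T_i\,\K{S}\subseteq\K{S\cup i}\,,\qquad S\subseteq N\,,\;i\in N\,.
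\end{equation}
By linearity and continuity, this needs to be checked only on the generators
of~$\K{S}$. So let $h$ be the entropy function of a vector $\xi$, tight at every
element of~$S$. Apply Lemma~\ref{L:race} to $X=\xi_i$ and $Y=\xi_{N\sm i}$, where
$a=\mu_i(h)$, and put
\[
   g(J)=\En(\xi_J|Z)\,,\qquad J\subseteq N\,.
\]
When $Z$ is fixed, $Y$ keeps its distribution and $X$ becomes one of the finitely
many functions of $Y$. Hence, $g$ is a finite convex combination of the entropy
functions of conditional distributions of $\xi$, each tight at $i$. They are
tight at the elements of $S$ as well because conditioning creates no new atoms.
Thus, $g\in\K{S\cup i}$.

The difference $h(J)-g(J)=\MI(\xi_J;Z)$ vanishes if $i\notin J$. If $i\in J$ then
it lies between $\MI(X;Z)$ and
\[
   \MI(X,Y;Z)=\MI(Y;Z)+\En(X|Y)-\En(X|Y,Z)=a\,.
\]
Therefore, $|g(J)-T_ih(J)|\leq1+\ln(1+a)$ for all $J$. The same applies to the
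entropy function $mh$ for any integer $m\geq1$. After division by $m$, the
distance of $T_ih$ from $\K{S\cup i}$ in the maximum norm is at most
$[1+\ln(1+ma)]/m$, which tends to zero.
\end{proof}

\begin{corollary}\label{C:dec}
  $\clH\ti=\clH\cap V\ti=\K{N}$ and $\clH=\clH\ti\oplus\Hmod$.
\end{corollary}

\begin{proof}
The inclusions $\K{N}\subseteq\clH\cap V\ti\subseteq\clH\ti$ are immediate, and
Theorem~\ref{T:tight} closes the cycle. Any $h\in\clH$ equals
$h\ti+\sum_i\mu_i(h)u_i$ where $\mu_i(h)\geq0$. Conversely, the convex cone
$\clH$ contains $\K{N}$ and $\Hmod$. The sum is direct because its summands lie
in the spans of disjoint parts of a basis.
\end{proof}

\begin{remark}
The case $S=\emptyset$ of \eqref{E:step} contains the Ahlswede--K\"orner lemma as
formulated in \cite{Cs.stab}. By Corollary~\ref{C:dec}, a linear functional is
nonnegative on $\Hent$ if and only if it is nonnegative at all $u_i$ and at the
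tight parts of all entropy functions. As observed in \cite{MC}, this is Chan's
theorem \cite{Chan}.
\end{remark}

\section{Relative interior of the tight part}\label{S:ri}

The proof of \eqref{E:main} is completed here by the openness argument of
\cite{M.twocon,MC}. It requires approximation from within $V\ti$, for which
\cite{MC} employs groups. This is now supplied by the equality $\clH\ti=\K{N}$.

\begin{theorem}\label{T:ri}
  $\ri{\clH\ti}\oplus\Hmod\subseteq\Hent$.
\end{theorem}

\begin{proof}
By Corollary~\ref{C:dec} and Lemma~\ref{L:cone}, it is enough to show that each
$g\in\ri{\K{N}}$ is entropic. If $|N|=1$ then $g=0$, so let $|N|\geq2$. The set
$D$ of the sums $\sum_{|A|\geq2}\alpha_Au_A$ with all $\alpha_A>0$ is open in
$V\ti$ and contained in $\K{N}$. Hence, $\ri{\K{N}}$ is the interior of $\K{N}$
in $V\ti$. Since $D$ has points arbitrarily close to the origin,
$(g-D)\cap\ri{\K{N}}$ is nonempty and open in $V\ti$. By the definition of
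$\K{N}$, this set contains a nonnegative combination $f$ of tight entropy
functions. Then
\[
   g=(f+\alpha_Nu_N)+\sum\nolimits_{2\leq|A|<|N|}\,\alpha_Au_A
\]
with all $\alpha_A$ positive, and $g$ is entropic by Lemma~\ref{L:cone}.
\end{proof}

\section{Ingleton score and a fifth atom}\label{S:score}

In this section Theorem~\ref{T:tight} is applied to the four-element set
$N=ijkl$. The Ingleton expression of $h\in V$ is
\[
\begin{split}
   \ing h={}&h(ik)+h(jk)+h(il)+h(jl)+h(kl)\\
            &-h(ij)-h(k)-h(l)-h(ikl)-h(jkl)\,.
\end{split}
\]
For the entropy function of $\xi$ it equals
\begin{equation}\label{E:ing}
   \MI(\xi_k;\xi_l|\xi_i)+\MI(\xi_k;\xi_l|\xi_j)+\MI(\xi_i;\xi_j)-\MI(\xi_k;\xi_l)\,.
\end{equation}
Let $\Ist$ be the infimum of the \emph{Ingleton score} $\Iij(h)=\ing h/h(N)$ over
the nonzero entropy functions; by \eqref{E:ing}, $\Ist\geq-1$. The inequality
$\ing h\geq\Ist h(N)$ extends by continuity to $\clH$. Since the Ingleton
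expression vanishes on $\Hmod$, Theorem~\ref{T:tight} gives
\begin{equation}\label{E:score}
   \ing h\geq\Ist\,h\ti(N)\,,\qquad h\in\clH\,,
\end{equation}
where $h\ti(N)=h(ijk)+h(ijl)+h(ikl)+h(jkl)-3h(N)$.

\begin{example}[{\cite{DFZ}, \cite[Example~1]{MC}}]\label{Ex:4}
For $0\leq p\leq\frac12$ let $\xi_i\xi_j\xi_k\xi_l$ take the values
\[
   0000\,,\quad 0101\,,\quad 1001\,,\quad 1111
\]
with the probabilities $p$, $\frac12-p$, $\frac12-p$, $p$, and let $h_p$ be the
entropy function. It is tight because any two of the values differ in at least
two places. Fixing $\xi_i$ or $\xi_j$ makes one of $\xi_k,\xi_l$ constant, so the
first two terms of \eqref{E:ing} vanish. It follows that $\ing h_0=\ln2$ and
$\ing h_{1/2}=0$. For $p=\frac14$ the variables $\xi_i,\xi_j$ are independent
while $\xi_k,\xi_l$ are not, whence $\ing h_{1/4}<0$ and $\Ist<0$.
\end{example}

The Four-atom conjecture \cite{DFZ} claimed that $\Ist$ is attained in this
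family, whose least score is about $-0.089373$. It was disproved in \cite{MC}.

\begin{theorem}\label{T:4atom}
  $\Ist<\Iij(h_p)$ for all $0\leq p\leq\frac12$.
\end{theorem}

\begin{proof}
Suppose that $\ing h_p=\Ist h_p(N)$. As $\Ist<0$, Example~\ref{Ex:4} shows that
$0<p<\frac12$. Give the probability $\vare$ to the new atom $0001$, multiply the
other probabilities by $1-\vare$, and denote the entropy function by $f$.

The new atom differs from $1001$ only at $i$, from $0101$ only at $j$, and from
$0000$ only at $l$. Hence, its projection to a set $J\not\supseteq ijl$ coincides
with that of an old atom. For $J\supseteq ijl$ the projection is new. Since
$-t\ln t$ is differentiable at $t>0$, as $\vare\to0$
\[
   f(J)=h_p(J)+O(\vare)+
   \begin{cases}
      \vare\ln\frac1\vare\,,&J=ijl\text{ or }J=N\,,\\
      0\,,&\text{otherwise.}
   \end{cases}
\]
Neither $ijl$ nor $N$ occurs in the Ingleton expression, whereas in $f\ti(N)$
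they have the coefficients $1$ and $-3$. Since $h_p$ is tight,
\[
   \ing f-\Ist f\ti(N)=2\,\Ist\,\vare\ln\tfrac1\vare+O(\vare)\,.
\]
This is negative for small $\vare$, contradicting \eqref{E:score}.
\end{proof}

\begin{remark}
Comparing the orders of entropy terms under a perturbation is a familiar device
in the study of conditional inequalities \cite{KR}. Above, the whole gain comes
from tightening. This agrees with the experiments of \cite{LW}, where no
distribution with at most seven atoms had its own score below the conjectured
value.
\end{remark}

The numerical bound $-0.09243$ of \cite{MC} rests on further polymatroidal
constructions \cite[Theorem~4]{MC}, which allow $h\ti(N)$ in \eqref{E:score} to
be replaced by $h\ti(ij)$. Lemma~\ref{L:race} gives this as well.

\begin{corollary}\label{C:ij}
  $\ing h\geq\Ist\,h\ti(ij)$ for $h\in\Hent$.
\end{corollary}

\begin{proof}
Let $h$ be the entropy function of $\xi$. Apply Lemma~\ref{L:race} to $X=\xi_k$
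and $Y=\xi_{ij}$, and adjoin $\xi_l$ conditionally independently of $Z$ given
$\xi_{ijk}$. Put $b=1+\ln(1+a)$ and $d(J)=\MI(\xi_J;Z)$. As in the proof of
Theorem~\ref{T:tight}, $g=h-d$ is a convex combination of entropy functions, and
$g(ijk)=h(ij)$. The function $d$ is nonnegative and nondecreasing, $d(ij)=0$, and
$a-b\leq d(J)\leq a$ if $k\in J$. Therefore,
\[
\begin{split}
   \ing d&\geq[d(ik)-d(ikl)]+[d(jk)-d(jkl)]\geq-2b\,,\\
   g\ti(N)&\leq g(ijk)-\mu_i(g)-\mu_j(g)\leq h\ti(ij)+2b\,.
\end{split}
\]
Now \eqref{E:score} for $g$ and $\Ist<0$ imply
$\ing h+2b\geq\Ist\,[h\ti(ij)+2b]$. Replace $h$ by $mh$, divide by $m$ and let
$m\to\infty$.
\end{proof}

The distribution of \cite[Example~2]{MC} has $\ing h\doteq-0.2173$ and
$h\ti(ij)\doteq2.3509$, so Corollary~\ref{C:ij} recovers the bound stated there.
Lower scores have since been found by Boston and Nan \cite{BN} and, as reported
in \cite{CsCs}, by Riis. No improvement on those values is claimed here.

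\end{document}
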